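\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\w}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\p}{\mathbf p}
\newcommand{\dv}{\mathbf d}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Id}{\mathbf I}
\newcommand{\muv}{\bm\mu}
\newcommand{\lav}{\bm\lambda}
\newcommand{\dev}{\bm\delta}
\newcommand{\UL}{\Lambda^{\rm UL}}
\newcommand{\DL}{\Lambda^{\rm DL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Asymptotic Optimality of Coordinated Multi-cell Beamforming:\\ A Concavity Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of the transmit power of a multi-cell massive MIMO downlink under signal to interference plus noise ratio (SINR) constraints. Lakshminarayana, Assaad and Debbah proposed an algorithm whose parameters depend on the path loss alone, and showed that in the large system limit it meets the SINR targets with minimum power. We give a short, self-contained proof of this result. The proof follows one concave function of the uplink powers, the effective interference. Its value gives the uplink SINR, its slope gives the downlink interference, and its definition as a minimum gives optimality. As a result, a single first-order random matrix estimate suffices, and we prove it from a sixth moment bound. The convergence is uniform over the users. We also give a direct proof of the feasibility condition for the algorithm, and show that each of its beamformers approaches the corresponding optimal one.
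\end{abstract}

\section{Introduction}
A base station (BS) with a large antenna array can serve many user terminals (UTs) on the same time-frequency resource \cite{Marzetta}. When the numbers of UTs and antennas are comparable, inter-cell interference stays significant, and it pays to design the beamformers of neighboring BSs jointly. Dahrouj and Yu \cite{DY} used uplink-downlink duality to find the beamformers of least total power that meet given SINR targets. Their centralized beamforming algorithm (CBF) needs all the channels of the network for every fading realization.

Lakshminarayana, Assaad and Debbah \cite{LAD} replaced the parameters of CBF by deterministic ones, computed from the path loss. Their main result is that this reduced overhead beamforming algorithm (ROBF) is asymptotically optimal: it attains every target in the uplink and in the downlink \cite[Theorem~3]{LAD}, and its uplink and downlink powers match the optimal ones \cite[Corollary~2, Lemma~6]{LAD}.

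Several works prove results of this type. Zakhour and Hanly \cite{ZH} treated a symmetric two-cell network, and Huang, Tan and Rao \cite{HTR} the related max-min problem. The closest work after \cite{LAD} is that of Sanguinetti, Couillet and Debbah \cite{SCD}, which allows imperfect channel knowledge and simplifies the analysis of the optimal uplink powers by controlling their ratios to the deterministic ones. Asgharimoghaddam \emph{et al.} \cite{ATSD} extended this to correlated channels. In \cite{LAD,SCD,ATSD}, the downlink needs a second random matrix calculation, for expressions containing two resolvents, of the kind developed in \cite{WCDS}. The equality of the limiting uplink and downlink powers is then a further calculation \cite[Appendix~F]{LAD}, \cite[Corollary~3]{SCD}.

In this paper we remove both calculations. We work with the effective interference $J(\p)$, the least noise plus interference that a receive filter of unit gain can achieve when the uplink powers are $\p$. The proof has the following parts.
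\begin{itemize}
\item We find the limit of $J(\p)$ for deterministic $\p$ (Lemma~\ref{lem:rmt}). This is the only probabilistic step, and it gives the uplink SINR.
\item We observe that the downlink interference which a BS causes at a UT is, up to an explicit factor, the slope of $J$ in the direction of the downlink weights of that BS. Since $J$ is concave, the slope lies between two difference quotients, whose limits are already known (Lemma~\ref{lem:dl}).
\item We use concavity along a ray to locate the optimal uplink powers (Lemma~\ref{lem:lambda}). Summing the inequality that defines $J$ then gives both the power spent by ROBF and the matching lower bound (Lemma~\ref{lem:dual}).
\end{itemize}
The argument needs no deterministic equivalent for products of resolvents, no spectral norm estimate, no limit theorem for the Stieltjes transform and no strong duality. The only outside theorem is that of Yates \cite{Yates}, which serves for the uniqueness and the iterative computation of the ROBF parameters and is not used for optimality.

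The individual tools are classical. Effective interference was introduced by Tse and Hanly \cite{TH}, and concave interference functions were studied as minima of linear ones by Boche and Schubert \cite{BS}. Our proof of Lemma~\ref{lem:rmt} is the leave-one-out argument of \cite{SB} at a real argument; see also \cite{Yaskov}. Convergence of concave functions is known to imply convergence of their slopes \cite[Theorem~25.7]{Rock}, and an analytic version of this principle is common in random matrix theory \cite{WCDS,ATSD,DS}. The bracketing in Lemma~\ref{lem:lambda} follows the ideas of \cite{Yates,ZH,SCD}, and Lemma~\ref{lem:dual} is the weak duality computation behind \cite{DY}. Our contribution is to obtain the downlink interference as a slope of $J$ with respect to the uplink powers, and thereby to reduce the whole result to Lemma~\ref{lem:rmt}. To our knowledge this reduction is new. We keep the setting of the main result of \cite{LAD}, namely i.i.d.\ fading and perfect local channel knowledge, and do not treat the extensions in \cite[Sections~IV and V]{LAD}.

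Section~\ref{sec:model} describes the model and the two algorithms. Section~\ref{sec:analysis} contains the analysis; Theorems~\ref{thm:sinr} and~\ref{thm:power} together form the main result. Section~\ref{sec:conc} concludes, and Appendices A--E supply the remaining proofs.

\emph{Notations:} Inequalities between vectors are entrywise, and $\preceq$ is the order on Hermitian matrices. The symbol $O(\cdot)$ hides a deterministic constant that does not depend on the system size. The symbol $o(1)$ denotes a quantity that tends to zero almost surely. Both are \emph{uniform over all BSs and UTs}. We write $a\asymp b$ for $a-b=o(1)$, and we set $f(s)=s/(1+s)$ for $s\ge0$.

\section{System Model and Algorithm Description}\label{sec:model}
\subsection{System Model}
There are $N$ cells, each with $K$ single-antenna UTs and a BS with $n$ antennas ($N_t$ in \cite{LAD}). We index the BSs by $i$ and the $NK$ UTs by $u$ or $k$. UT $u$ is served by BS $b(u)$. The channel between BS $i$ and UT $u$ is
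\[
\h_{iu}=\sqrt{n\sigma_{iu}}\,\g_{iu},\qquad \g_{iu}\sim\mathcal{CN}(\mathbf 0,\Id/n),
\]
where the $\g_{iu}$ are independent and the path loss coefficients $\sigma_{iu}\ge0$ are deterministic. In a quantity indexed by a BS and a UT, an omitted BS index means the serving BS. For instance, $\h_u=\h_{b(u)u}$ and $\sigma_u=\sigma_{b(u)u}$, and we assume $\sigma_u>0$.

For beamformers $\w=(\w_u)$, the total power, the useful signal power and the interference are
\[
P(\w)=\sum_u\|\w_u\|^2,\qquad S_u(\w)=|\h_u^H\w_u|^2,\qquad I_u(\w)=\sum_{k\ne u}|\h_{b(k)u}^H\w_k|^2 .
\]
With noise power $N_0>0$, the downlink SINR is $\DL_u(\w)=S_u(\w)/(I_u(\w)+N_0)$. For targets $\gamma_u>0$, the constraint $\DL_u(\w)\ge\gamma_u$ is the same as $M_u(\w)\ge N_0$, where
\[
M_u(\w)=S_u(\w)/\gamma_u-I_u(\w).
\]
The power minimization problem is therefore
\begin{equation}\label{eq:opt}
P^\star=\min\{P(\w):\ M_u(\w)\ge N_0\ \text{for all }u\}.
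\end{equation}

\subsection{The Two Algorithms}
In the dual uplink, UT $k$ transmits with power $p_k/n\ge0$ and the noise has unit power. Define
\begin{align}
\Q_i(\p)&=\Big(\Id+\sum_kp_k\sigma_{ik}\,\g_{ik}\g_{ik}^H\Big)^{-1},\nonumber\\
E_{iu}(\x;\p)&=\|\x\|^2+\sum_{k\ne u}p_k\sigma_{ik}|\g_{ik}^H\x|^2.\label{eq:E}
\end{align}
A receive filter $\x$ gives UT $u$ the uplink SINR $p_u\sigma_u|\g_u^H\x|^2/E_u(\x;\p)$. Let $\UL_u(\p)$ be its value for the filter $\x=\Q_{b(u)}(\p)\h_u$. Both algorithms transmit along these filters, with positive weights $\dev$:
\[
\w_u(\p,\dev)=\frac{\sqrt{\delta_u}}{n}\,\Q_{b(u)}(\p)\,\h_u .
\]

\begin{algorithm}[CBF \cite{DY}]
Find $\lav>0$ such that $\UL_u(\lav)=\gamma_u$ for all $u$. Find $\dev$ from the linear equations $M_u(\w(\lav,\dev))=N_0$. Transmit with $\w^\star=\w(\lav,\dev)$.
\end{algorithm}

To describe ROBF, let $m_i(\p)$ be the root $m\in(0,1]$ of
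\begin{equation}\label{eq:m}
\Phi_i(m;\p):=m+\frac1n\sum_kf(\sigma_{ik}p_km)=1 .
\end{equation}
Since $\Phi_i(0;\p)=0$ and $\partial\Phi_i/\partial m\ge1$, the root exists, is unique and depends smoothly on $\p$. It is nonincreasing in $\p$, and $f(s)\le s$ gives
\begin{equation}\label{eq:mbound}
1\le \frac1{m_i(\p)}\le 1+\frac1n\sum_k\sigma_{ik}p_k .
\end{equation}

\begin{algorithm}[ROBF \cite{LAD}]
Find $\muv>0$ by iterating the map $\bar\Psi_u(\p)=\gamma_u/(\sigma_um_{b(u)}(\p))$, so that
\begin{equation}\label{eq:mu}
\gamma_u=\sigma_u\mu_u\bar m_{b(u)},\qquad \bar m_i:=m_i(\muv).
\end{equation}
Set $s_{ik}=\sigma_{ik}\mu_k\bar m_i$ and
\[
G_{ik}=\frac{\sigma_{ik}}{(1+s_{ik})^2},\qquad \bar m_i'=\frac{\bar m_i^2}{1-\frac1n\sum_kf(s_{ik})^2}.
\]
Find $\bar\dev$ from the linear equations
\begin{equation}\label{eq:delta}
\bar S_u=\gamma_u(\bar I_u+N_0),\quad\text{where}\quad
\bar S_u=\bar\delta_u\sigma_uG_u\bar m_{b(u)}^2,\quad
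\bar I_u=\frac1n\sum_{k\ne u}\bar\delta_kG_{b(k)u}G_k\bar m'_{b(k)} .
\end{equation}
Transmit with $\vv=\w(\muv,\bar\dev)$.
\end{algorithm}

This is Algorithm~2 of \cite{LAD} with two misprints corrected, as required by the limiting SINR formula in the proof of \cite[Theorem~3]{LAD}. The vector $\bm\rho$ printed there lacks the factors $\gamma_u$, and the receive filter carries an extra factor $1/N_0$.

\section{Algorithm Analysis}\label{sec:analysis}
All limits are taken as $n\to\infty$, with $N$ and $N_0$ fixed. The number $K$, the path loss coefficients and the targets may vary with $n$, subject to the following.

\begin{assumption}\label{ass}
Equation \eqref{eq:mu} has a positive solution $\muv$, and for some constant $C$ and all $i,u,n$,
\[
K\le Cn,\qquad \sigma_{iu}\le C,\qquad \sigma_u\ge1/C,\qquad \mu_u\le C .
\]
\end{assumption}

These conditions are no stronger than those used in \cite{LAD}, where the path loss, $\mu_u$ and $\bar\delta_u/\mu_u$ are all taken to be bounded (Appendices D and E there). Indeed, \eqref{eq:mu} and \eqref{eq:delta} give $\bar\delta_u/\mu_u\ge N_0/\sigma_u$, so the last of these bounds forces the lower bound on $\sigma_u$. By \eqref{eq:mbound} and \eqref{eq:mu}, we have $1/\bar m_i=O(1)$ and $\gamma_u=O(1)$.

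\subsection{Feasible SINR Targets}
We begin with a condition under which ROBF is well defined.

\begin{theorem}\label{thm:feas}
Suppose that for some $\eta>0$,
\begin{equation}\label{eq:feas}
\frac1n\sum_kf\Big(\frac{\sigma_{ik}}{\sigma_k}\gamma_k\Big)\le1-\eta\qquad\text{for all }i .
\end{equation}
Then \eqref{eq:mu} has a unique positive solution, the iteration of $\bar\Psi$ converges to it from every positive starting point, and $\mu_u\le\gamma_u/(\eta\sigma_u)$.
\end{theorem}

\begin{lemma}\label{lem:delta}
Whenever $\muv$ exists, \eqref{eq:delta} has a unique solution $\bar\dev$, and it is positive. Moreover,
\begin{equation}\label{eq:kappa}
\bar m_i'=\frac{\bar m_i}{\kappa_i},\qquad \kappa_i:=1+\frac1n\sum_k\mu_kG_{ik}.
\end{equation}
Under Assumption~\ref{ass}, $\bar I_u=O(1)$ and $\bar\delta_u=O(\mu_u)$.
\end{lemma}

Both statements are proved in Appendix~B. The condition of \cite[Theorem~1]{LAD} is \eqref{eq:feas} with each inter-cell coefficient $\sigma_{ik}$ replaced by an upper bound, so that theorem follows. Its asymptotic form \cite[Corollary~1]{LAD} makes $\eta$ independent of $n$. For bounded targets and $\sigma_u\ge 1/C$, it therefore supplies the bound on $\muv$ in Assumption~\ref{ass}.

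\subsection{The Effective Interference}
For every BS $i$ and every UT $u$, whether or not $i$ serves $u$, define
\begin{equation}\label{eq:J}
J_{iu}(\p)=\min\{E_{iu}(\x;\p):\ \g_{iu}^H\x=1\},
\end{equation}
and let $\e_{iu}(\p)$ be the minimizer. As a minimum of nondecreasing affine functions of $\p$, the function $J_{iu}$ is nondecreasing and concave.

Let $\Q_{iu}$ be $\Q_i$ with the term $k=u$ left out, so that $E_{iu}(\x;\p)=\x^H\Q_{iu}^{-1}\x$. The Cauchy--Schwarz inequality shows that $J_{iu}=1/(\g_{iu}^H\Q_{iu}\g_{iu})$ and $\e_{iu}=J_{iu}\Q_{iu}\g_{iu}$. Hence $\Q_i^{-1}\e_{iu}=(J_{iu}+p_u\sigma_{iu})\g_{iu}$, and so
\begin{equation}\label{eq:filter}
\Q_i(\p)\g_{iu}=\frac{\e_{iu}(\p)}{J_{iu}(\p)+p_u\sigma_{iu}},\qquad \UL_u(\p)=\frac{p_u\sigma_u}{J_u(\p)} .
\end{equation}
Randomness enters the analysis only through the next lemma.

\begin{lemma}\label{lem:rmt}
Under Assumption~\ref{ass}, if $\p\ge0$ is deterministic and $p_k=O(1)$, then $J_{iu}(\p)=1/m_i(\p)+o(1)$.
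\end{lemma}
\begin{proof}
See Appendix~A.
\end{proof}

\subsection{Convergence of the Uplink and Downlink SINR}
\begin{theorem}\label{thm:sinr}
Under Assumption~\ref{ass}, almost surely,
\[
\max_u\Big|\frac{\UL_u(\muv)}{\gamma_u}-1\Big|\to0,\qquad \max_u\Big|\frac{\DL_u(\vv)}{\gamma_u}-1\Big|\to0 .
\]
\end{theorem}

Since the targets are bounded, the differences $\UL_u(\muv)-\gamma_u$ and $\DL_u(\vv)-\gamma_u$ tend to zero as well. The downlink part rests on the following lemma, which we deduce from Lemma~\ref{lem:rmt} and concavity in Appendix~C.

\begin{lemma}\label{lem:dl}
Under Assumption~\ref{ass}, $S_u(\vv)=(1+o(1))\bar S_u$ and $I_u(\vv)=\bar I_u+o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sinr}]
By \eqref{eq:mu}, \eqref{eq:filter} and Lemma~\ref{lem:rmt},
\[
\frac{\UL_u(\muv)}{\gamma_u}=\frac1{\bar m_{b(u)}J_u(\muv)}=1+o(1).
\]
By \eqref{eq:delta} and Lemma~\ref{lem:dl},
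\[
\frac{\DL_u(\vv)}{\gamma_u}=\frac{S_u(\vv)}{\bar S_u}\cdot\frac{\bar I_u+N_0}{I_u(\vv)+N_0}=1+o(1).\qedhere
\]
\end{proof}

\subsection{Asymptotic Optimality of the Power Allocation}
\begin{theorem}\label{thm:power}
Under Assumption~\ref{ass}, almost surely for all large $n$, problem \eqref{eq:opt} is feasible and the uplink powers $\lav$ of CBF exist. They satisfy $\max_u|\lambda_u/\mu_u-1|\to0$, and
\[
P(\vv)\ \asymp\ \frac{N_0}n\sum_u\mu_u\ \asymp\ \frac{N_0}n\sum_u\lambda_u\ \asymp\ P^\star .
\]
\end{theorem}

We use two lemmas, both of which hold for a fixed channel realization.

\begin{lemma}\label{lem:lambda}
Suppose that $\varepsilon:=\max_u|J_u(\muv)-1/\bar m_{b(u)}|/J_u(\mathbf 0)$ is less than $1$. Then the equations $\UL_u(\lav)=\gamma_u$ have a positive solution, and every positive solution satisfies
\[
\frac{\muv}{1+\varepsilon}\le\lav\le\frac{\muv}{1-\varepsilon}.
\]
\end{lemma}
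\begin{proof}
See Appendix~D.
\end{proof}

\begin{lemma}\label{lem:dual}
For all beamformers $\w$ and all $\p>0$,
\begin{equation}\label{eq:dual}
P(\w)\ge\frac1n\sum_up_u\Big(\frac{S_u(\w)}{\UL_u(\p)}-I_u(\w)\Big),
\end{equation}
with equality if $\w$ has the form $\w(\p,\dev)$.
\end{lemma}
\begin{proof}
By \eqref{eq:J} and \eqref{eq:filter},
\[
E_u(\w_u;\p)\ge J_u(\p)\,|\g_u^H\w_u|^2=\frac{p_uS_u(\w)}{n\,\UL_u(\p)} .
\]
Equality holds if $\w_u$ is a multiple of $\e_u(\p)$, as $\w_u(\p,\dev)$ is. Now sum over $u$. By \eqref{eq:E}, the left sides add up to $P(\w)+\frac1n\sum_kp_kI_k(\w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Lemma~\ref{lem:rmt}, applied at $\muv$ and at $\mathbf 0$, gives $\varepsilon=o(1)$. Lemma~\ref{lem:lambda} then proves the claims about $\lav$. As $\frac1n\sum_u\mu_u=O(1)$, it also proves the middle equivalence.

Since $\bar S_u/\gamma_u=\bar I_u+N_0=O(1)$, Lemma~\ref{lem:dl} and Theorem~\ref{thm:sinr} give
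\begin{equation}\label{eq:margin}
M_u(\vv)=N_0+o(1),\qquad \frac{S_u(\vv)}{\UL_u(\muv)}-I_u(\vv)=N_0+o(1).
\end{equation}
The equality case of \eqref{eq:dual} at $\p=\muv$ now yields the first equivalence.

Finally, let $\theta=N_0/\min_uM_u(\vv)=1+o(1)$. For large $n$ the beamformers $\sqrt\theta\,\vv$ are feasible, because $M_u(\sqrt\theta\,\vv)=\theta M_u(\vv)\ge N_0$. On the other hand, \eqref{eq:dual} at $\p=\lav$ reads $P(\w)\ge\frac1n\sum_u\lambda_uM_u(\w)$ for every $\w$. Therefore
\begin{equation}\label{eq:sandwich}
\frac{N_0}n\sum_u\lambda_u\le P^\star\le\theta P(\vv),
\end{equation}
and the two ends are equivalent by what has already been shown.
\end{proof}

The Lagrangian of \cite{LAD} at $(\vv,\muv)$ equals $P(\vv)-\frac1n\sum_u\mu_u(M_u(\vv)-N_0)$, so \cite[Lemma~5]{LAD} follows from \eqref{eq:margin} and Theorem~\ref{thm:power}. This completes the main result of \cite{LAD}.

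In the downlink, that result compares only total powers. The same argument also compares the beamformers one at a time. An analogous statement for the individual powers of a single-cell max-min problem appears in \cite[Theorem~2]{SKSDA}.

\begin{corollary}\label{cor}
Under Assumption~\ref{ass}, almost surely for all large $n$, the weights $\dev$ of CBF exist and are positive, and $P(\w^\star)=P^\star$. Moreover, $\delta_u=(1+o(1))\bar\delta_u$ and $\|\w_u^\star-\vv_u\|=o(1)\|\vv_u\|$.
\end{corollary}
\begin{proof}
See Appendix~E.
\end{proof}

\section{Conclusion}\label{sec:conc}
The asymptotic optimality of ROBF follows from the limit of one concave function. The value of the effective interference determines the uplink, its slope determines the downlink, and its variational definition certifies that the power is minimal. The fading distribution was used only in Lemma~\ref{lem:rmt}, so the results carry over to any channel model for which that lemma holds.

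\section*{Appendix A: Limit of the Effective Interference}
We prove Lemma~\ref{lem:rmt}. Fix $i$, and write $a_u=\sigma_{iu}p_u$ and
\[
q_u=\g_{iu}^H\Q_{iu}\g_{iu}=1/J_{iu},\qquad \hat m=\tfrac1n\tr\Q_i .
\]

The matrix $\Q_{iu}$ is independent of $\g_{iu}$ and has eigenvalues $c_j\in(0,1]$. Given $\Q_{iu}$, the difference $q_u-\frac1n\tr\Q_{iu}$ is distributed as $\frac1n\sum_{j=1}^nc_j(X_j-1)$, where the $X_j$ are independent exponential variables of mean one. In the expansion of its sixth moment, only the $O(n^3)$ terms in which no index occurs exactly once survive. The sixth moment is thus $O(n^{-3})$. By Markov's inequality and a union bound over the $O(n)$ UTs, the probability that one of these differences exceeds a fixed positive number in absolute value is $O(n^{-2})$. The Borel--Cantelli lemma gives $q_u=\frac1n\tr\Q_{iu}+o(1)$. By the Sherman--Morrison formula and $\Q_{iu}^2\preceq\Q_{iu}$,
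\[
\tr\Q_{iu}-\tr\Q_i=\frac{a_u\,\g_{iu}^H\Q_{iu}^2\g_{iu}}{1+a_uq_u}\in[0,1].
\]
Hence $q_u=\hat m+o(1)$.

By \eqref{eq:filter}, $a_u\g_{iu}^H\Q_i\g_{iu}=f(a_uq_u)$. Taking the normalized trace of $\Q_i\Q_i^{-1}=\Id$ therefore gives the exact identity
\[
\hat m+\frac1n\sum_uf(a_uq_u)=1 .
\]
As $f$ is $1$-Lipschitz and $\frac1n\sum_ua_u=O(1)$, we get $\Phi_i(\hat m;\p)=1+o(1)$. The slope of $\Phi_i$ in $m$ is at least $1$, so $\hat m=m_i(\p)+o(1)$ and $q_u=m_i(\p)+o(1)$. By \eqref{eq:mbound}, $m_i(\p)$ is bounded away from zero, and we may take reciprocals. \hfill$\square$

\section*{Appendix B: Feasibility Conditions}
\subsection*{Part I: Proof of Theorem~\ref{thm:feas}}
The map $\bar\Psi$ is positive, continuous and nondecreasing. Let $p_u^\circ=\gamma_u/(\eta\sigma_u)$. Condition \eqref{eq:feas} says that $\Phi_i(\eta;\p^\circ)\le1$. Thus $m_i(\p^\circ)\ge\eta$ for all $i$, and $\bar\Psi(\p^\circ)\le\p^\circ$. The iterates of $\bar\Psi$ from $\mathbf 0$ therefore increase to a fixed point $\muv$ with $0<\muv\le\p^\circ$.

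For $\theta>1$ we have $\Phi_i(m_i(\p)/\theta;\theta\p)<1$. Hence $m_i(\theta\p)>m_i(\p)/\theta$, that is, $\bar\Psi(\theta\p)<\theta\bar\Psi(\p)$. Yates' theorem \cite{Yates} states that a positive nondecreasing map with this scaling property has at most one fixed point, and that, if it has one, its iterates converge to it from every starting point. \hfill$\square$

\subsection*{Part II: Proof of Lemma~\ref{lem:delta}}
We have $f(s_{ik})-f(s_{ik})^2=\mu_kG_{ik}\bar m_i$. So \eqref{eq:m} gives $1-\frac1n\sum_kf(s_{ik})^2=\bar m_i\kappa_i$, which proves \eqref{eq:kappa}.

Put $z_u=\bar\delta_uG_u\bar m_{b(u)}$. By \eqref{eq:mu} and \eqref{eq:kappa}, the system \eqref{eq:delta} becomes
\begin{equation}\label{eq:z}
z_u=\mu_u(N_0+\bar I_u),\qquad \bar I_u=\frac1n\sum_{k\ne u}\frac{G_{b(k)u}}{\kappa_{b(k)}}\,z_k .
\end{equation}
This has the form $\mathbf z=N_0\muv+\mathbf T\mathbf z$, where $\mathbf T$ has nonnegative entries. Column $k$ of $\mathbf T$ has sum at most
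\[
\frac{1}{n\kappa_{b(k)}}\sum_u\mu_uG_{b(k)u}=1-\frac1{\kappa_{b(k)}}\le1-\frac1\kappa,\qquad \kappa:=\max_i\kappa_i .
\]
Consequently the unique solution is $\mathbf z=N_0\sum_{j\ge0}\mathbf T^j\muv>0$, and $\sum_uz_u\le\kappa N_0\sum_u\mu_u$.

Under Assumption~\ref{ass}, $\kappa=O(1)$ and so $\sum_uz_u=O(n)$. Then \eqref{eq:z} gives $\bar I_u=O(1)$ and $z_u=O(\mu_u)$. Finally, $G_u\bar m_{b(u)}=\sigma_u\bar m_{b(u)}/(1+\gamma_u)^2$ is bounded away from zero, whence $\bar\delta_u=O(\mu_u)$. \hfill$\square$

\section*{Appendix C: The Downlink Interference as a Slope}
We prove Lemma~\ref{lem:dl}. Unless another argument is shown, $\Q_i$, $J_{iu}$ and $\e_{iu}$ are evaluated at $\muv$. Let UT $k$ be served by BS $i$, and let $u$ be any UT. Since $\Q_i$ is Hermitian, we can apply \eqref{eq:filter} to the channel of the receiving UT $u$:
\begin{equation}\label{eq:gain}
|\h_{iu}^H\vv_k|^2=\bar\delta_k\sigma_{ik}\sigma_{iu}\,|\g_{ik}^H\Q_i\g_{iu}|^2
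=\frac{\sigma_{iu}}{(J_{iu}+\mu_u\sigma_{iu})^2}\cdot\bar\delta_k\sigma_{ik}|\g_{ik}^H\e_{iu}|^2 .
\end{equation}
By Lemma~\ref{lem:rmt}, the first factor on the right is
\begin{equation}\label{eq:factor}
\frac{\sigma_{iu}}{(J_{iu}+\mu_u\sigma_{iu})^2}=(1+o(1))\,G_{iu}\bar m_i^2 .
\end{equation}
For $k=u$ we have $\g_u^H\e_u=1$, so $S_u(\vv)=(1+o(1))\bar S_u$.

Now fix $i$. Let $d_k=\bar\delta_k$ if $b(k)=i$, and $d_k=0$ otherwise. By \eqref{eq:gain}, the interference that BS $i$ causes at UT $u$ is the factor \eqref{eq:factor} times
\[
D_{iu}=\sum_{k\ne u}d_k\sigma_{ik}|\g_{ik}^H\e_{iu}|^2 .
\]
By Lemma~\ref{lem:delta}, there is a constant $\tau_0>0$ with $\tau_0\dv\le\muv/2$. For $|t|\le\tau_0$, use $\e_{iu}$ as a trial vector in \eqref{eq:J}:
\[
J_{iu}(\muv+t\dv)\le E_{iu}(\e_{iu};\muv+t\dv)=J_{iu}(\muv)+tD_{iu}.
\]
Taking $t=\pm\tau$ with $0<\tau\le\tau_0$, we obtain
\begin{equation}\label{eq:slope}
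\frac{J_{iu}(\muv+\tau\dv)-J_{iu}(\muv)}{\tau}\le D_{iu}\le\frac{J_{iu}(\muv)-J_{iu}(\muv-\tau\dv)}{\tau}.
\end{equation}
For each fixed $t$, Lemma~\ref{lem:rmt} gives
\begin{equation}\label{eq:y}
J_{iu}(\muv+t\dv)=y(t)+o(1),\qquad y(t):=1/m_i(\muv+t\dv).
\end{equation}

It remains to differentiate the deterministic function $y$. With $m=m_i(\muv+t\dv)$ and $a_k=\sigma_{ik}(\mu_k+td_k)$, equation \eqref{eq:m} gives
\[
\frac{dm}{dt}=-m\,\frac{\frac1n\sum_k\sigma_{ik}d_k\,(1+a_km)^{-2}}{1+\frac1n\sum_ka_k\,(1+a_km)^{-2}} .
\]
On $|t|\le\tau_0$ the denominators are at least $1$, while $a_k$, $\sigma_{ik}d_k$, $m$ and $1/m$ are $O(1)$. Hence $dm/dt=O(1)$, and one more differentiation shows that $d^2m/dt^2$ and $y''$ are $O(1)$. At $t=0$ the main denominator is $\kappa_i$, so by \eqref{eq:kappa},
\[
y'(0)=\frac{\pi_i}{\bar m_i^2},\qquad \pi_i:=\frac{\bar m_i'}{n}\sum_{k:\,b(k)=i}\bar\delta_kG_k=O(1).
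\]
From \eqref{eq:slope}, \eqref{eq:y} and Taylor's formula, almost surely,
\[
\limsup_{n\to\infty}\ \max_u|D_{iu}-y'(0)|=O(\tau).
\]
Letting $\tau\to0$ along a sequence gives $D_{iu}=\pi_i/\bar m_i^2+o(1)$. We multiply by \eqref{eq:factor} and sum over the $N$ BSs to get
\[
I_u(\vv)=\sum_iG_{iu}\pi_i+o(1).
\]
This sum is $\bar I_u$ with the term $k=u$ included, and that term is $O(1/n)$. \hfill$\square$

\section*{Appendix D: Convergence of the Uplink Power Allocation}
We prove Lemma~\ref{lem:lambda}. By \eqref{eq:mu} and \eqref{eq:filter}, the equations for $\lav$ say that it is a fixed point of the continuous nondecreasing map $\Psi_u(\p)=\mu_u\bar m_{b(u)}J_u(\p)$. Concavity of $J_u$ on the ray through $\muv$ gives
\begin{align*}
J_u(\theta\muv)/\theta&\le J_u(\muv)-(1-1/\theta)J_u(\mathbf 0)&&\text{for }\theta\ge1,\\
J_u(\theta\muv)/\theta&\ge J_u(\muv)+(1/\theta-1)J_u(\mathbf 0)&&\text{for }0<\theta\le1 .
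\end{align*}
Let $\theta_+=1/(1-\varepsilon)$ and $\theta_-=1/(1+\varepsilon)$. By the definition of $\varepsilon$, it follows that for every $u$,
\begin{equation}\label{eq:bracket}
\Psi_u(\theta\muv)<\theta\mu_u\ \text{ if }\theta>\theta_+,\qquad
\Psi_u(\theta\muv)>\theta\mu_u\ \text{ if }0<\theta<\theta_-,
\end{equation}
with the corresponding weak inequalities at $\theta_+$ and $\theta_-$. The iterates of $\Psi$ from $\theta_-\muv$ thus increase, stay below $\theta_+\muv$, and converge to a positive fixed point.

Conversely, let $\lav$ be a positive fixed point, and let $\theta=\max_k\lambda_k/\mu_k$ be attained at $u$. Then $\theta\mu_u=\Psi_u(\lav)\le\Psi_u(\theta\muv)$, so $\theta\le\theta_+$ by \eqref{eq:bracket}. In the same way, $\min_k\lambda_k/\mu_k\ge\theta_-$. \hfill$\square$

\section*{Appendix E: Convergence of the Individual Beamformers}
We prove Corollary~\ref{cor}. If $\theta\ge1$ and $\p/\theta\le\p'\le\theta\p$, the definitions give
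\begin{equation}\label{eq:compare}
J_{iu}(\p)/\theta\le J_{iu}(\p')\le\theta J_{iu}(\p),\qquad \Q_i(\p)/\theta\preceq\Q_i(\p')\preceq\theta\Q_i(\p).
\end{equation}
In the notation of Appendix~C, $\muv+t\dv\ge\muv/2$. So $\lambda_k+td_k=(1+o(1))(\mu_k+td_k)$ by Theorem~\ref{thm:power}. By \eqref{eq:compare}, the estimates \eqref{eq:factor} and \eqref{eq:y} remain true with $\lav$ in place of $\muv$ on their left sides. The relations \eqref{eq:gain} and \eqref{eq:slope} hold for every realization, also with $\lav$ in place of $\muv$. Appendix~C therefore applies to $\w(\lav,\bar\dev)$, and as in \eqref{eq:margin} we obtain $M_u(\w(\lav,\bar\dev))=N_0+o(1)$.

Write the linear map $\dev\mapsto(M_u(\w(\lav,\dev)))_u$ as $\mathbf F=\mathbf A-\mathbf B$, where $\mathbf A$ is diagonal with positive diagonal and $\mathbf B$ has nonnegative entries. For large $n$ we have $\mathbf F\bar\dev>0$. Thus $\mathbf A^{-1}\mathbf B$ is a strict contraction in the norm $\max_u|x_u|/\bar\delta_u$, and $\mathbf F^{-1}=\sum_{j\ge0}(\mathbf A^{-1}\mathbf B)^j\mathbf A^{-1}$ has nonnegative entries. Hence $\dev=N_0\mathbf F^{-1}\mathbf 1$ is positive. Applying $\mathbf F^{-1}$ to
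\[
(1-o(1))N_0\mathbf 1\le\mathbf F\bar\dev\le(1+o(1))N_0\mathbf 1
\]
gives $\bar\delta_u=(1+o(1))\delta_u$. The beamformers $\w^\star$ are feasible, and the equality case of \eqref{eq:dual} gives $P(\w^\star)=\frac{N_0}n\sum_u\lambda_u$. They are optimal by \eqref{eq:sandwich}.

Finally, \eqref{eq:compare} and $\Q_i\preceq\Id$ give $\|\Q_i(\lav)-\Q_i(\muv)\|=o(1)$. Also $\|\g_u\|^2=1/J_u(\mathbf 0)=1+o(1)$, and
\[
\|\Q_{b(u)}(\muv)\g_u\|\,\|\g_u\|\ge\g_u^H\Q_{b(u)}(\muv)\g_u=\frac{1}{J_u(\muv)+\mu_u\sigma_u}
\]
is bounded away from zero for large $n$. Together with $\delta_u=(1+o(1))\bar\delta_u$, this proves $\|\w_u^\star-\vv_u\|=o(1)\|\vv_u\|$. \hfill$\square$

\end{document}
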